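# Bounds on Chaos and Scaling in Classical SU(2) Gauge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Lyapunov exponents of classical Hamiltonian SU(2) lattice gauge theory at small energies. In thermal equilibrium on an even $N^3$ lattice, with Gauss' law imposed exactly, the mean maximal exponent is proved to be at most of order $T^{1/3}+(T/N^3)^{1/4}$ in lattice units, up to powers of $\ln(N/T)$. This rules out, in the continuum limit at any fixed temperature and volume, the law $\lambda_0\sim E^{1/4}$ conjectured by Nielsen, Rugh, and Rugh. We also show that the Kolmogorov–Sinai entropy per site is $O(E^{1/2})$ in the infinite-volume limit.

## I. Introduction

Simulations of classical Yang–Mills fields on a spatial lattice find chaotic motion [1–3]. For SU(2), Müller and Trayanov [1] obtained a maximal Lyapunov exponent $\lambda_0\approx\frac16g^2E_p$, where $E_p$ is the energy per plaquette. This value was later related to the plasmon damping rate [4].

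Nielsen, Rugh, and Rugh [5] objected that the linear law had been observed far from the continuum limit. They conjectured that at small energies it gives way, even on arbitrarily large lattices, to the law $\lambda_0\sim E_p^{1/4}$ of homogeneous fields [6]. Müller [7] then presented numerical evidence that the deviations from linearity are finite-time and finite-size effects. His lattices had at most $20^3$ sites, and his low-energy values depended on an uncertain extrapolation in time. The authors of the conjecture acknowledged this evidence but left the asymptotic exponent open [8]. Approximate fourth-root scaling has since been reported for a non-compact discretization away from equilibrium [9].

The best rigorous result known to us is the energy-independent bound $\lambda_0\le{\rm const}/a$, where $a$ is the lattice spacing [5,10]. It cannot distinguish the two laws.

Here we prove bounds that vanish faster than $E_p^{1/4}$ on large lattices. As in [5,10], we estimate the growth of a suitably chosen norm on perturbations. The new ingredients are a norm that gives extra weight to long wavelengths, and a proof that thermal field strengths cancel when averaged over a box. No ergodicity is assumed. We obtain upper bounds only and do not prove the linear law.

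## II. General Considerations

We use a periodic lattice with $N^3$ sites, $N\ge4$. Time is measured in units of $a$ and energy in units of $4/g^2a$. The temperature and the energy per plaquette then become
$$\tau=1/\beta=g^2Ta/4,\qquad \mathcal E=H/3N^3=g^2E_pa/4 .$$
We assume $\beta\ge2$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

The links $U_j(x)$ are unit quaternions and the electric fields $E_j(x)$ are imaginary quaternions. On site fields, with the Euclidean scalar product $(\cdot,\cdot)$, define
$$S_jf(x)=U_j(x)f(x+\hat\jmath)U_j(x)^{-1},\qquad D_j=S_j-1,\qquad L=D^*D=\sum_jD_j^*D_j .$$
The $S_j$ are orthogonal, so $0\le L\le12$. Let
$$P_{jk}(x)=U_j(x)U_k(x+\hat\jmath)U_j(x+\hat k)^{-1}U_k(x)^{-1},\qquad F_{jk}=P_{jk}-1,\qquad B_{jk}={\rm Im}\,F_{jk}.$$
A *field strength* $F$ means any one of the fields $E_j$, $F_{jk}$. The Hamiltonian is $H=\frac12\|E\|^2+V$, where $V$ is the sum of the plaquette energies $V_p=1-{\rm Re}\,P_{jk}=\frac12|F_{jk}|^2$.

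A variation $\delta U_j=\xi_jU_j$ gives
$$\delta S_jf=[\xi_j,S_jf],\qquad \delta P_{jk}=(\xi_j+S_j\xi_k)P_{jk}-P_{jk}(\xi_k+S_k\xi_j).\tag{1}$$
The equations of motion and Gauss' law are therefore
$$\dot U_k=E_kU_k,\qquad \dot E_k=-\sum_jD_j^*B_{jk},\qquad G\equiv\sum_jD_j^*E_j=0 .\tag{2}$$
We write $\lambda_0\ge\lambda_1\ge\dots$ for the $18N^3$ Lyapunov exponents of a trajectory. By Oseledets' theorem [11] they exist almost everywhere for any invariant probability measure of finite mean energy.

**The thermal ensemble.** The flow preserves $H$, $G$, and the volume $dU\,dE$, where $dU$ is normalized Haar measure. It therefore preserves the Gibbs measure $e^{-\beta H}\delta(G)\,dU\,dE$ on the regular part of the surface $G=0$. The configurations $U$ with singular $L$ form a set of dimension at most $5N^3$, so they carry no weight on this $15N^3$-dimensional surface.

For given $U$, the field $E$ is a centered Gaussian on $\ker D^*$, with covariance at most $\tau$ as an operator. Integrating it out leaves the factor $(\det L)^{-1/2}$. As usual [12], we represent this factor by an adjoint scalar field $\chi$. The links are then distributed with the weight appearing in
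$$Z(\beta)=\int dU\,d\chi\;\exp\left(-\beta V-\tfrac12\|D\chi\|^2\right).\tag{3}$$

We will need the bound
$$Z(0)/Z(\beta)\le\beta^{CN^3}.\tag{4}$$
At $\beta=0$ the link integrals factorize. If $|\chi|$ equals $r$ and $s$ at the ends of a link, that link contributes
$$e^{-(r-s)^2/2}\,\frac{1-e^{-2rs}}{2rs}\le\frac{C}{(1+r)(1+s)},$$
where we used $(1+r)(1+s)\le(2+(r-s)^2)(1+rs)$. Each site has six links, and $(1+|\chi|)^{-6}$ is integrable on $\mathbb R^3$. Hence $Z(0)\le C^{N^3}$, which also shows that the ensemble is normalizable. Restricting all links to $|U-1|\le\beta^{-1/2}$ and using $L\le12$ gives $Z(\beta)\ge(c\beta^{-9/2})^{N^3}$. This proves (4).

**The linearized equations.** We next bring the equations for a perturbation into background Lorenz gauge. Let $\xi$ and $\eta=\delta E$ solve the linearization of the equations of motion about a solution of (2). The quantity
$$\sigma=\delta G=\sum_j\left(D_j^*\eta_j+S_j^*[E_j,\xi_j]\right)$$
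is constant in time. Solve $\ddot\phi+L\phi=-D^*\xi$ with zero initial data, and put
$$\alpha=\dot\phi,\qquad \xi'=\xi+D\phi,\qquad \eta'=\eta+[E,\phi].$$
Then $\dot\alpha=-D^*\xi'$. A time-independent $\phi$ would give a pure gauge solution with $\delta G=0$. Hence $(\xi',\eta')$ has the same $\sigma$, and it solves the linearized equations with sources proportional to $\alpha$:
$$\dot\xi'_k=\eta'_k+[E_k,\xi'_k]+D_k\alpha,$$
$$\dot\eta'_k=\sum_j\left\{-D_j^*(D_j\xi'_k-D_k\xi'_j+\theta_{jk})+S_j^*[\xi'_j,B_{jk}]\right\}+[E_k,\alpha].$$
Here $\theta_{jk}={\rm Im}\{(\xi'_j+S_j\xi'_k)F_{jk}-F_{jk}(\xi'_k+S_k\xi'_j)\}$, by (1).

Differentiate once more and use $D_j^*D_k-D_kD_j^*=S_j^*(1-{\rm Ad}\,P_{jk})S_k$. This gives
$$\begin{aligned}
\ddot\alpha+L\alpha&=\sum_j(1+S_j^*)[E_j,\xi'_j]-\sigma,\\
\ddot\xi'_k+L\xi'_k&=[E_k,\dot\xi'_k]+[E_k,(1+S_k)\alpha]\\
&\quad+\sum_j\left\{S_j^*(1-{\rm Ad}\,P_{jk})S_k\xi'_j-D_j^*\theta_{jk}+S_j^*[\xi'_j,B_{jk}]-[D_j^*B_{jk},\xi'_k]\right\}.
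\end{aligned}$$
Only the structure of these equations matters. Note that $({\rm Ad}\,P-1)w=Fw+w\bar F+Fw\bar F$ and $[D_j^*B,w]=S_j^*[B,S_jw]-[B,w]$. With $\psi=(\alpha,\xi')$ the equations therefore read
$$\ddot\psi+L\psi=f\equiv M_0\dot\psi+M_1\psi+M_2\psi-(\sigma,0),\qquad\dot\sigma=0.\tag{5}$$
The operators have the following form.

* $M_0$ is the pointwise commutator of $E_k$ with the $k$-th component.
* $M_1$ is a sum of a fixed number of terms $w\mapsto O(F\star O'w)$, where $w$ is a component of $\psi$. Each of $O,O'$ is one of $1,S_j,S_j^*$. The symbol $\star$ denotes a fixed pointwise bilinear product that commutes with gauge rotations.
* $M_2$ consists of the terms $-S_j^*(F_{jk}(S_kw)\bar F_{jk})$.

The map from $(\xi,\eta)$ to the solution of (5) is linear. If that solution grows at an exponential rate at most $\mu\ge0$, then so do $\phi=\int\alpha\,dt$, $\xi$, and $\eta$. Comparing the codimensions of these subspaces of solutions gives $\lambda_i\le\max(\mu_i,0)$, where $\mu_0\ge\mu_1\ge\dots$ are the exponents of (5).

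Now let $Q$ be a positive definite quadratic form in $(\psi,\dot\psi,\sigma)$ that depends smoothly on $U$. Let $q_0\ge q_1\ge\dots$ be the eigenvalues of $\frac12\dot Q$ relative to $Q$. For any $s\ge0$, the logarithm of a $k$-dimensional $Q$-volume grows at a rate at most
$$q_0+\dots+q_{k-1}\le ks+\sum_i(q_i-s)_+ ,$$
where $u_+=\max(u,0)$. Average over time, maximize over $k$, and apply Birkhoff's theorem. For every invariant probability measure on $G=0$ of finite mean energy, we obtain
$$\Big\langle\sum_i(\lambda_i-s)_+\Big\rangle\le\Big\langle\sum_i(q_i-s)_+\Big\rangle .\tag{6}$$
The right side is an equal-time average.

The origin of the exponents found below can be seen heuristically from (5). A coherent field of thermal strength $\tau^{1/2}$ would allow a growth rate $\lambda^2\sim\tau^{1/2}$, as in the Nielsen–Olesen instability [13]. The volume average of a random field is smaller by $N^{-3/2}$, which leaves $\lambda^4\sim\tau/N^3$. The fluctuating part couples a slow mode to fast modes and back, which permits at most $\lambda^3\sim\tau$.

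## III. Results

**Theorem 1.** *There are absolute constants $c,C$ with the following property. Let $N\ge4$ be even, $\tau\le\frac12$, $\Lambda\ge\ln(1/\tau)$, and $\tau\Lambda\le c$. Then in the Gibbs ensemble*
$$\Big\langle\sum_i(\lambda_i-\lambda_*)_+\Big\rangle\le N^3e^{-\Lambda},\qquad \lambda_*=C\left[(\tau\Lambda)^{1/3}+\Big(\frac{\tau\Lambda}{N^3}\Big)^{1/4}\right].\tag{7}$$
*In particular, if $\tau\ln(N/\tau)\le c$, then*
$$\langle\lambda_0\rangle\le C\left[\Big(\tau\ln\frac N\tau\Big)^{1/3}+\Big(\frac{\tau}{N^3}\ln\frac N\tau\Big)^{1/4}\right].\tag{8}$$

**Theorem 2.** *For every $N\ge4$, every $\mathcal E>0$, and every invariant probability measure on the surface $G=0$, $H=3N^3\mathcal E$,*
$$\frac1{N^3}\Big\langle\sum_i(\lambda_i)_+\Big\rangle\le C\left(\mathcal E^{1/2}+\mathcal E^{1/4}N^{-3/2}\right).\tag{9}$$

The bound (8) follows from (7) with $\Lambda=4\ln(N/\tau)$. By Ruelle's inequality [14], the right side of (9) also bounds the Kolmogorov–Sinai entropy per site.

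We prove (7) in five steps. Let $A\ge2$ be an absolute constant, to be fixed in Step 5, and put
$$\epsilon^2=A\tau\Lambda,\qquad \ell=\min\left(N/2,\lfloor\epsilon^{-2/9}\rfloor\right),\qquad m^2=\epsilon\,\ell^{-3/2}.$$
The constant $c$ of the theorem is chosen after $A$, so that $12\epsilon^{4/9}\le1$. Then
$$\epsilon\ell^{9/2}\le1,\qquad \epsilon\le m^{3/2}\le1,\qquad \ell\le\beta,\qquad m^{-1}\le\beta,\qquad m\le C\left(\epsilon^{2/3}+\epsilon^{1/2}N^{-3/4}\right).\tag{10}$$
All constants in the five steps are independent of $A$.

**Step 1: Large fields are rare.** The weight (3) is reflection positive for reflections in planes of sites. Indeed, given the variables in two opposite planes, the two halves of the torus are independent and have mirror-image distributions.

We may therefore use the chessboard estimate [15]. It states that, for nonnegative functions $f_K$ of the variables in the closed unit cubes $K$,
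$$\Big\langle\prod_Kf_K\Big\rangle\le\prod_K\langle f_K^{\rm all}\rangle^{1/N^3},$$
where $f_K^{\rm all}$ is the product of the reflected copies of $f_K$ over all cubes.

Given numbers $0\le t_p\le1$, let $t_K$ be their maximum over the faces of $K$. Take $f_K=\exp(\frac12\beta t_K\sum_{p\subset K}V_p)$. Each plaquette belongs to two cubes, so $f_K^{\rm all}=e^{\beta t_KV}$ and $\sum_Kt_K\le2\sum_pt_p$. Jensen's inequality gives $\langle e^{\beta tV}\rangle\le(Z(0)/Z(\beta))^t$ for $0\le t\le1$. With (4), we find
$$\Big\langle\exp\Big(\beta\sum_pt_pV_p\Big)\Big\rangle\le\beta^{\,C\sum_pt_p}.\tag{11}$$
Markov's inequality for a single plaquette, and the Gaussian distribution of $E$, now give for every field strength
$${\rm Prob}\left(|F(x)|>\epsilon\right)\le\beta^Ce^{-\beta\epsilon^2/6}.\tag{12}$$

**Step 2: Field strengths cancel in a box.** Let $\Sigma$ be the set of $u\in\mathbb Z^3$ with $u_j\ge0$ and $u_1+u_2+u_3<\ell$. Let $\Gamma(x,u)$ be the adjoint parallel transport from $x+u$ to $x$ along a fixed monotone path. For a real function $y$ on $\Sigma$, define
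$$F[y](x)=\sum_uy(u)\,\Gamma(x,u)F(x+u).$$
Let $\mathcal A_x$ be the event that all field strengths are at most $\epsilon$ in modulus on the box $x+[0,\ell]^3$. We claim that, for an absolute constant $C_1$,
$${\rm Prob}\left(\mathcal A_x\ \text{and}\ |F[y](x)|>C_1\epsilon\|y\|_2\right)\le\beta^Ce^{-\beta\epsilon^2/2}.\tag{13}$$

For $F=E_j$ this is immediate: given $U$, the vector $F[y](x)$ is a centered Gaussian with covariance at most $\tau\|y\|_2^2$.

For the magnetic field we adapt the Gaussian domination argument of Fröhlich, Simon, and Spencer [16], whose method was applied to Polyakov loops by Borgs and Seiler [17]. By symmetry we may take $x=0$ and $F=F_{13}$.

*Choice of gauge.* In every slice $x_3=z$, set the links of a comb-shaped spanning tree of the square $[0,\ell]^2$ equal to 1. Each site of the square is joined to the corner $0$ by at most $2\ell$ comb links. Write $U_z(b)$ for the horizontal links $b=(x,x')$, write $W_z(x)$ for the vertical links, and put $\gamma_z=W_z(0)$. Define
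$$\Delta_z(b)=U_z(b)-W_z(x)U_{z+1}(b)W_z(x')^{-1}.$$
The vertical plaquette above $b$ has energy $\frac12|\Delta_z(b)|^2$. On a comb link, $|\Delta_z(b)|=|W_z(x)-W_z(x')|$. For $x$ in the square it follows that
$$|W_z(x)-1|\le|\gamma_z-1|+\sum_{b\in{\rm path}(0,x)}|\Delta_z(b)|.\tag{14}$$

The combs, together with any $N-1$ of the links $\gamma_z$, contain no closed loop. By gauge invariance, those $\gamma_z$ are independent Haar variables, independent of all gauge-invariant observables. We may therefore insert the factor
$$\prod_{z=0}^{\ell-1}\kappa^{-1}e^{-\beta|\gamma_z-1|^2/2},\qquad \kappa=\int d\gamma\,e^{-\beta|\gamma-1|^2/2}\ge\beta^{-C},$$
without changing the probability in (13). Denote the resulting average by $\langle\cdot\rangle'$.

*Gaussian domination.* Let $h=(h_0,\dots,h_{\ell-1})$ be a quaternion-valued function on the horizontal links of the first $\ell$ squares, with $12\ell\|h\|_1\le1$. We show that
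$$\left\langle\exp\left(-\beta(h,\Delta)-\tfrac12\beta\|h\|_2^2\right)\right\rangle'\le\beta^C.\tag{15}$$

Consider the Euclidean space of triples $v=(U,\chi,q)$. Here $U$ is an arbitrary quaternion field on the links of a slice, $\chi$ is a scalar field on the slice, and $q$ is a single quaternion. An element $W\in SU(2)^{N^2}$ acts orthogonally on this space, by a gauge transformation of $(U,\chi)$ and by $q\mapsto W(0)q$. The kernel
$$\mathcal K(v,v')=\int dW\,e^{-|v-Wv'|^2/2}$$
is positive semidefinite, because it is the Gaussian kernel averaged over the group in both arguments. Thus $\mathcal K(v,v')=(\iota(v),\iota(v'))$ for some map $\iota$ into a Hilbert space.

Let $d\nu(X)$ be the measure on the slice variables $X=(U,\chi)$, including the comb gauge and the terms of (3) that lie within the slice. Define
$$\Phi_\emptyset(X)=(\sqrt\beta\,U,\chi,0),\qquad \Phi_{h_z}(X)=(\sqrt\beta\,(U+h_z),\chi,\sqrt\beta),$$
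and let $\Phi_0$ be the second map with zero shift. The left side of (15), multiplied by $\kappa^\ell Z(\beta)$, equals
$$\int\prod_{z=0}^{N-1}d\nu(X_z)\prod_{z<\ell}\mathcal K\big(\Phi_{h_z}(X_z),\Phi_0(X_{z+1})\big)\prod_{z\ge\ell}\mathcal K\big(\Phi_\emptyset(X_z),\Phi_\emptyset(X_{z+1})\big).\tag{16}$$

The function $\mathcal K(\Phi(X),\Psi(X'))$ is the kernel of $J_\Phi^*J_\Psi$, where $J_\Phi f=\int f\,\iota(\Phi)\,d\nu$. So (16) is the trace of a product of $2N$ operators. Hölder's inequality for Schatten norms bounds it by
$$Z(\beta)^{1-\ell/N}\prod_{z<\ell}\big(Z[\Phi_{h_z}]\,Z[\Phi_0]\big)^{1/2N}.\tag{17}$$
Here $Z[\Phi]={\rm Tr}(J_\Phi^*J_\Phi)^N$ is the integral with the same map $\Phi$ in all $2N$ places, and $Z[\Phi_\emptyset]=Z(\beta)$. To justify the traces, first cut off $|\chi|$, which makes the operators Hilbert–Schmidt. Then remove the cutoff by monotone convergence.

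In $Z[\Phi_{h_z}]$, each of the $N$ layers has $\Delta$ replaced by $\Delta+w$, where
$$w(b)=h_z(b)-W(x)h_z(b)W(x')^{-1},\qquad |w(b)|\le|h_z(b)|\big(|W(x)-1|+|W(x')-1|\big).$$
We have $|\Delta+w|^2\ge|\Delta|^2-2|\Delta||w|$. By (14), the last bracket above is bounded by a sum of at most $4\ell+2$ terms. Applying $rs\le\frac12(r^2+s^2)$ to each product gives
$$\sum_b|\Delta(b)||w(b)|\le\tfrac12t_\gamma|\gamma-1|^2+\tfrac12\sum_bt_b|\Delta(b)|^2 .$$
The coefficients are nonnegative, depend only on $h_z$, and have sum at most $t(z)=12\ell\|h_z\|_1\le1$. Hence
$$\frac{Z[\Phi_{h_z}]}{Z(\beta)}\le\Big\langle\prod_{z'=0}^{N-1}\exp\Big(\tfrac\beta2\sum_bt_b|\Delta_{z'}(b)|^2-\tfrac\beta2(1-t_\gamma)|\gamma_{z'}-1|^2\Big)\Big\rangle .$$
Bound one of the $N$ factors involving $\gamma$ by 1. The others integrate independently, each to at most $\kappa^{1-t_\gamma}$ by Jensen's inequality. The remaining average is controlled by (11). Therefore
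$$Z[\Phi_{h_z}]\le Z(\beta)\,\kappa^N\beta^{\,C(1+Nt(z))}.$$
The same holds for $\Phi_0$, with $t=0$. Substituting into (17) and using $\sum_zt(z)\le1$ proves (15).

*Proof of (13).* On the links in direction 1, take $h=\pm\epsilon\,q\,y/\|y\|_2$, where $q$ is one of the four basis quaternions. This is allowed because $12\ell\|h\|_1\le12\epsilon\ell^{5/2}\le12\epsilon^{4/9}\le1$. By (15) and Markov's inequality, outside an event of probability $\beta^Ce^{-\beta\epsilon^2/2}$ we have
$$\Big|\sum_uy(u)\Delta(u)\Big|\le2\epsilon\|y\|_2 ,$$
where $\Delta(u)$ refers to the link $(u,u+\hat1)$. Outside another such event, $|\gamma_z-1|\le\epsilon$ for all $z<\ell$.

On $\mathcal A_0$, the comb gauge and (14) then place every link of the box within $C\ell\epsilon$ of 1. Each $\Gamma(0,u)$ is consequently within $C\ell^2\epsilon$ of the identity. Also, $\Delta(u)$ equals $F_{13}(u)$ multiplied on the right by three link variables. Thus
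$$\Big|F[y](0)-\sum_uy(u)\Delta(u)\Big|\le C\ell^2\epsilon^2\|y\|_1\le C\epsilon^2\ell^{7/2}\|y\|_2\le C\epsilon\|y\|_2 .$$
This proves (13).

**Step 3: A field strength is nearly a divergence.** We use a truncation of the lattice flow generated by Pólya's urn [18]. For $u\in\Sigma$ and $n=u_1+u_2+u_3$, put
$$\rho(u)=\frac6{\ell(\ell+1)(\ell+2)},\qquad y_j(u)=2(u_j+1)\left[\frac1{(n+1)(n+2)(n+3)}-\frac1{\ell(\ell+1)(\ell+2)}\right].$$
Both functions are set to zero outside $\Sigma$. Direct substitution gives
$$\delta_{u,0}=\rho(u)+\sum_j\left[y_j(u)-y_j(u-\hat\jmath)\right].\tag{18}$$
There are $(n+1)(n+2)/2$ points at level $n$, and $y_j$ lies between zero and the reciprocal of this number. Therefore
$$\|y_j\|_2^2\le2,\qquad\|y_j\|_1\le\ell,\qquad\|\rho\|_2^2\le6\ell^{-3}.$$

Call a site $x$ *good* if $\mathcal A_x$ holds and $|F[y](x)|\le C_1\epsilon\|y\|_2$ for every field strength and each $y\in\{\rho,y_1,y_2,y_3\}$. Otherwise call it *bad*. By (12), (13), and $\ell\le\beta$,
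$${\rm Prob}(x\text{ is bad})\le\beta^Ce^{-\beta\epsilon^2/6}.\tag{19}$$

Put $Y_j=F[y_j]$. Multiply (18) by $\Gamma(x,u)F(x+u)$ and sum over $u$. This gives
$$F(x)=F[\rho](x)+\sum_j\Big\{Y_j(x)-\sum_uy_j(u)\,\Gamma(x,u+\hat\jmath)F(x+\hat\jmath+u)\Big\}.$$
The inner sum differs from $S_jY_j(x)$ only in the paths used for transport. These paths lie in the box and have length at most $\ell$. On $\mathcal A_x$, an axial gauge in the box shows that the transports differ by at most $C\ell^2\epsilon$. The total error is at most $C\ell^3\epsilon^2$, which is at most $Cm^2$ by (10). At every good site we thus have
$$|F|\le\epsilon,\qquad|Y_j|\le C\epsilon,\qquad\Big|F+\sum_jD_jY_j\Big|\le Cm^2.\tag{20}$$

Since $\star$ commutes with gauge rotations, summation by parts gives
$$(v,(D_jY)\star w)=(D_j^*v,Y\star S_j^*w)+(v,Y\star D_j^*w).$$
Moreover $\|D_j^*v\|=\|D_jv\|$. If $w$ vanishes at all bad sites and their neighbors, (20) implies
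$$|(v,F\star w)|\le C\epsilon\big(\|Dv\|\|w\|+\|v\|\|Dw\|\big)+Cm^2\|v\|\|w\|.\tag{21}$$

**Step 4: The adapted norm.** Let $R=(L+m^2)^{-1}$ and $\zeta=R\dot\psi$, and choose
$$Q=\|\dot\psi\|^2+m(\dot\psi,R\dot\psi)+\|D\psi\|^2+m\|\psi\|^2+m^{-3}\|\sigma\|^2 .\tag{22}$$
We differentiate along (5), using $\dot R=-R\dot LR$ and $(\zeta,L\psi)=(\dot\psi,\psi)-m^2(\zeta,\psi)$. The terms $m(\dot\psi,\psi)$ cancel, and we find
$$\tfrac12\dot Q=(\dot\psi+m\zeta,f)+m^3(\zeta,\psi)+(D\psi,\dot D\psi)-m(D\zeta,\dot D\zeta),\tag{23}$$
where $\dot D_jw=[E_j,S_jw]$.

Normalize to $Q=1$. Since $(\dot\psi,\zeta)=\|D\zeta\|^2+m^2\|\zeta\|^2$, we have
$$\|\dot\psi\|,\ \|D\psi\|,\ \|L\zeta\|\le1,\qquad\|\psi\|,\ \|D\zeta\|\le m^{-1/2},\qquad\|\zeta\|\le m^{-3/2},\qquad\|\sigma\|\le m^{3/2}.\tag{24}$$
In particular $\|\dot\psi+m\zeta\|\le2m^{-1/2}$.

Let $\mathcal S$ be the subspace on which $\psi$ and $\zeta$ vanish within distance 10 of every bad site. Because $\dot\psi=(L+m^2)\zeta$, the expression (23) is local in the variables $(\psi,\zeta,\sigma)$. On $\mathcal S$, all the estimates that follow therefore involve field strengths at good sites only.

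We first bound the second derivatives of $\zeta$. Commuting derivatives twice gives
$$\|L\zeta\|^2=\sum_{j,k}\Big\{\|D_jD_k\zeta\|^2+([D_k,D_j]\zeta,D_jD_k\zeta)+([D_k,D_j^*]D_j\zeta,D_k\zeta)\Big\}.$$
Each commutator is $\pm(1-{\rm Ad}\,P)$ composed with shifts, so it costs a factor at most $2\epsilon$. By (10) and (24), $\epsilon\|\zeta\|\le1$ and $\epsilon\|D\zeta\|^2\le1$. It follows that
$$\sum_{j,k}\|D_jD_k\zeta\|^2\le C.\tag{25}$$

Most terms of (23) need only (24) and $|F|\le\epsilon$:
$$\begin{aligned}
|(\dot\psi+m\zeta,M_0\dot\psi)|+|(\dot\psi,M_1\psi)|+|(D\psi,\dot D\psi)|&\le C\epsilon m^{-1/2},\\
|(\dot\psi+m\zeta,M_2\psi)|&\le C\epsilon^2m^{-1},\\
\|\dot\psi+m\zeta\|\|\sigma\|+m^3|(\zeta,\psi)|&\le3m.
\end{aligned}$$
The two remaining terms need the cancellation (21). Shifts do no harm there, because $\|DOw\|\le\|Dw\|+\|D(O-1)w\|\le C\|Dw\|$. We obtain
$$\begin{aligned}
m|(\zeta,M_1\psi)|&\le Cm\left[\epsilon(m^{-1}+m^{-3/2})+1\right],\\
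m|(D\zeta,\dot D\zeta)|&\le Cm\left[\epsilon(m^{-3/2}+m^{-1})+1\right].
\end{aligned}$$
In the second line we took $v=D_j\zeta$ and $w=S_j\zeta$, and used (25).

Since $\epsilon\le m^{3/2}$, every one of these bounds is at most $Cm$. Thus there is an absolute constant $C_2$ such that
$$\tfrac12\dot Q\le C_2\,m\,Q\qquad\text{on }\mathcal S.\tag{26}$$

**Step 5: The bad sites.** If there are $n_{\rm bad}$ bad sites, the codimension of $\mathcal S$ is at most $Cn_{\rm bad}$. By (26) and the min-max principle, at most $Cn_{\rm bad}$ of the eigenvalues $q_i$ exceed $C_2m$.

To bound their sum, note that (23) is an affine function of $E$. If the links with $|E|>1$ are omitted, (24) and $|F_{jk}|\le2$ show that the form has norm at most $C/m$ relative to $Q$. Each omitted link $b$ adds a form of bounded rank and of norm at most $C|E(b)|/m$. Hence
$$\sum_i(q_i-C_2m)_+\le\frac Cm\Big(n_{\rm bad}+\sum_{b:\,|E(b)|>1}|E(b)|\Big).$$
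We average, using (19) for the first term and the Cauchy–Schwarz inequality with (12) for the second. Then (6) gives
$$\Big\langle\sum_i(\lambda_i-C_2m)_+\Big\rangle\le N^3\beta^{C_3}e^{-A\Lambda/12}$$
with an absolute constant $C_3$. Since $\ln\beta\le\Lambda$, the choice $A=12(C_3+1)$ makes the right side at most $N^3e^{-\Lambda}$. The last inequality in (10) now yields (7). ∎

**Proof of Theorem 2.** We now set $m^2=\mathcal E^{1/2}$, again write $R=(L+m^2)^{-1}$, and use
$$Q=\|\dot\psi\|^2+\|D\psi\|^2+m^2\|\psi\|^2+K^2\|\sigma\|^2,$$
with $K$ large. Then
$$\tfrac12\dot Q=(\dot\psi,f+m^2\psi)+(D\psi,\dot D\psi).$$
By (6) with $s=0$, it suffices to bound the trace norm of this form relative to $Q$.

Since $\sum_x|F(x)|^2\le CH$ and $|F_{jk}|\le2$, each of the operators $M_0$, $M_1$, $M_2$, $\dot D$, and $m^2\mathbf 1$ has Hilbert–Schmidt norm at most $C(N^3\mathcal E)^{1/2}$. Pass to orthonormal variables by writing $\psi=R^{1/2}w$, and note that $\|DR^{1/2}\|\le1$. The trace norm of a product is at most the product of the Hilbert–Schmidt norms. The $\sigma$ term disappears as $K\to\infty$, so
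$$\Big\langle\sum_i(\lambda_i)_+\Big\rangle\le C(N^3\mathcal E)^{1/2}\left(N^3+{\rm Tr}\,R\right)^{1/2}.$$

Expand $R$ in powers of $\sum_j(S_j+S_j^*)$. Each closed path contributes a positive weight times the trace of a rotation, which is largest for $U\equiv1$. This is the usual diamagnetic inequality, and it gives
$${\rm Tr}\,R\le C\sum_k\Big(m^2+4\sum_j\sin^2\frac{k_j}2\Big)^{-1}\le C(m^{-2}+N^3).$$
Inserting $m^2=\mathcal E^{1/2}$ proves (9). ∎

**Consequences for the energy scaling.** In the Gibbs ensemble, the electric energy per plaquette is $\tau$ times the mean square of $6N^3$ independent standard Gaussians. Moreover, (11) and Jensen's inequality give $\langle\mathcal E\rangle\le C\tau\ln(1/\tau)$. With probability at least $\frac12$, the energy therefore lies between $\tau/2$ and $C\tau\ln(1/\tau)$.

A law $\lambda_0\ge c\,\mathcal E^{1/4}$ for typical low-energy trajectories would thus force $\langle\lambda_0\rangle\ge c'\tau^{1/4}$. By (8), however,
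$$\frac{\langle\lambda_0\rangle}{\tau^{1/4}}\to0\qquad\text{as }\tau\to0,\quad\text{provided }N^3\gg\ln\frac1\tau\ \text{ and }\ \ln N\ll\tau^{-1/4}.\tag{27}$$
This range includes the limit $a\to0$ at any fixed $g^2T$ and any fixed box length $Na$, where $N\propto1/\tau$. The finite-size term in (8) is already subordinate for $N\ge\tau^{-1/9}$.

If instead $N\to\infty$ at fixed $\tau$, take $\Lambda=(p+1)\ln(1/\tau)$ in (7). For each $p>0$ and small $\tau$, the mean fraction of exponents above $C_p(\tau\ln\tau^{-1})^{1/3}$ is then at most $\tau^p$, uniformly in even $N\ge\tau^{-1/9}$. In the same limit, Theorem 2 excludes a fourth-root law for the entropy density.

Finally, we compare the finite-size term with the published data. Table I contains all entries of Ref. [7] with $g^2E_pa\le0.126$. Their ratio to the linear law varies by more than a factor of four. Their ratio to $(g^2E_pa/N^3)^{1/4}$ stays between 0.25 and 0.31. This observation plays no part in the proof, and it inherits the extrapolation uncertainties described in [7].

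| $N$ | $g^2E_pa$ | $\lambda_0a$ | $6\lambda_0/g^2E_p$ | $\lambda_0a\,(N^3/g^2E_pa)^{1/4}$ |
|---|---|---|---|---|
| 4 | 0.116 | 0.05719 | 2.96 | 0.277 |
| 6 | 0.1249 | 0.04199 | 2.02 | 0.271 |
| 6 | 0.06372 | 0.03948 | 3.72 | 0.301 |
| 10 | 0.126 | 0.02716 | 1.29 | 0.256 |
| 10 | 0.06717 | 0.0235 | 2.10 | 0.260 |
| 10 | 0.03291 | 0.02096 | 3.82 | 0.277 |
| 20 | 0.126 | 0.0176 | 0.84 | 0.279 |

*Table I. The first three columns are taken from Ref. [7], with $\lambda_0$ in physical units. The last two are computed from them.*

## IV. Conclusion

The fourth-root law of Ref. [5] does not describe the continuum limit of thermal SU(2) lattice gauge theory. At fixed temperature and volume it would make $\lambda_0$ diverge as $a^{-3/4}$, whereas (8) allows at most $a^{-2/3}|\ln a|^{1/3}$. The conclusion that Müller [7] drew from simulations is thereby proved in the range (27).

The bound also limits the size of the artifact. Up to logarithms, a fourth-root contribution is suppressed at least as $N^{-3/4}$. The published low-energy values, including the one from the largest lattice, follow this dependence closely. They may therefore say little about the infinite-volume exponent.

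Three limitations remain. We have no lower bound on $\lambda_0$, and we do not claim that the power $1/3$ is optimal; the linear law is compatible with our bounds but remains unproved. For $N\to\infty$ at fixed temperature, we control all but a very small fraction of the spectrum, but not the single largest exponent. The constants have not been evaluated, so the theorems constrain the asymptotic scaling and not the values at any particular simulated energy.
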